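\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A square root law for mixed random fewnomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\ldots,f_n$ be real polynomials in $n$ variables with independent standard Gaussian coefficients, where $f_i$ has $t_i$ terms and a Newton polytope with at most $u_i\le t_i$ vertices. We show that the expected number of their common positive zeros is at most
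$$
 C^n\Big(\frac{u_1\cdots u_n}{\min_i u_i}\;t_1\cdots t_n\Big)^{1/2}\ \prod_{i=1}^n\Big(1+\log\frac{t_i}{u_i}\Big)^2 ,
$$
with an absolute constant $C$. For all $2\le u_i\le t_i$, this is optimal up to the logarithms and the value of~$C$. In particular, the largest expectation over all supports of given sizes has the exact order $t_1\cdots t_n/\sqrt{\min_i t_i}$, which is $t^{n-1/2}$ for equal sizes. For $n\le 3$ we also prove the bound $\sqrt{V_0\,t_1\cdots t_n}$ up to logarithms, where $V_0$ counts the vertices of the Minkowski sum of the Newton polytopes. This bound is optimal up to logarithms as well.
\end{abstract}

\keywords{fewnomials, random polynomials, Minkowski sums, random sampling}

\maketitle

\section{Introduction}

The number of positive zeros of a real polynomial in one variable is smaller than its number of terms, whatever the degree. Khovanskii~\cite{kho} proved that a bound free of the degrees also exists for the nondegenerate positive zeros of $n$ equations in $n$ variables, but his bound is exponential in the number of terms. For random coefficients, far smaller bounds are available, and one can ask for their true order. We study this question in the standard Gaussian model.

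Fix finite nonempty supports $A_1,\ldots,A_n\subseteq\R^n$. We write $t_i$ for the cardinality of $A_i$, $P_i$ for its convex hull, and $V_0$ for the number of vertices of $P_1+\ldots+P_n$. Let $f_i(x)=\sum_{a\in A_i}c_i(a)x^a$ with independent standard Gaussian $c_i(a)$, and let $\E(A_1,\ldots,A_n)$ be the expected number of nondegenerate solutions of $f_1=\ldots=f_n=0$ in $\R^n_{>0}$.

B\"urgisser, Erg\"ur and Tonelli-Cueto~\cite{BETC} proved $\E(A,\ldots,A)\le 2^{1-n}\binom tn$ for a common support of size~$t$. For $n=1$, Jindal, Pandey, Shukla and Zisopoulos~\cite{JPSZ} showed that the largest expectation has order~$\sqrt t$. The mixed case was first treated by B\"urgisser~\cite[Thm.~1.1]{Bu}, who obtained
\begin{equation}\label{eq:old}
 \E(A_1,\ldots,A_n)\ \le\ (2\pi)^{-n/2}\,V_0\,(t_1-1)\cdots(t_n-1).
\end{equation}
Erg\"ur, Telek and Tonelli-Cueto~\cite{ETT} lowered the constant to $4^{-n}$. They also proved the bound $4^{-n}\prod_i t_i(t_i-1)$, which holds for arbitrary variances. To our knowledge, these are the best published bounds for mixed systems in terms of the $t_i$ and~$V_0$. Our main result is the following. Throughout, $C$ denotes an absolute constant, not necessarily the same at each occurrence.

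\begin{thm}\label{th:main}
Let $A_i\subseteq\R^n$ be finite nonempty sets of cardinality $t_i$, and let $u_i\le t_i$ be an upper bound on the number of vertices of $P_i$. Then
$$
 \E(A_1,\ldots,A_n)\ \le\ C^n\,\sqrt{\frac{u_1\cdots u_n}{\min_i u_i}\;t_1\cdots t_n}\ \ \prod_{i=1}^n\Big(1+\log\frac{t_i}{u_i}\Big)^2 .
$$
In particular, taking $u_i=t_i$, we have for all supports
\begin{equation}\label{eq:free}
 \E(A_1,\ldots,A_n)\ \le\ C^n\,\frac{t_1\cdots t_n}{\sqrt{\min_i t_i}} .
\end{equation}
\end{thm}

Up to a factor depending on $n$, the quantity $u_1\cdots u_n/\min_i u_i$ is the largest value that $V_0$ can take~\cite{FW,We}. So, apart from the logarithms, Theorem~\ref{th:main} replaces the worst case of~\eqref{eq:old} by its square root. For fixed $n$ and all $t_i\ge2$, already~\eqref{eq:free} improves on~\eqref{eq:old} by a factor of order $V_0\sqrt{\min_i t_i}$. We have not optimized $C$, and the earlier bounds can be better when the $t_i$ are small.

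The proof in~\cite{Bu} estimates an integral separately on each cone of the normal fan of $P_1+\ldots+P_n$. We argue globally instead. We bound the density of zeros of each equation by an average of piecewise linear hypersurfaces, which we call walls. They are defined by random subsets of $A_i$, in the spirit of the sampling method of Clarkson and Shor~\cite{CS}. We then count the intersection points of $n$ walls by adapting Seidel's proof~\cite{Se} of the asymptotic upper bound theorem for polytopes. Each intersection point can be recovered from either of two complementary pieces of data, and this produces the square root. A related count, for tropical hypersurfaces, is due to Bihan~\cite{Bi}.

\subsection{Optimality}

Apart from the logarithms and the constant, Theorem~\ref{th:main} cannot be improved for any choice of the parameters.

\begin{thm}\label{th:lower}
For all integers $2\le u_i\le t_i$ there are supports $A_i\subseteq\Z^n$ of cardinality $t_i$, such that $P_i$ has at most $u_i$ vertices, $V_0\le 2u_1\cdots u_n/\min_i u_i$, and
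$$
 \E(A_1,\ldots,A_n)\ \ge\ 15^{-n}\sqrt{\frac{u_1\cdots u_n}{\min_i u_i}\;t_1\cdots t_n}.
$$
\end{thm}

When the ratios $t_i/u_i$ are bounded, the two theorems match up to a factor exponential in $n$. We record the case in which nothing is assumed about the polytopes.

\begin{cor}\label{cor:exact}
For $t_1,\ldots,t_n\ge2$, the supremum of $\E(A_1,\ldots,A_n)$ over all supports of these cardinalities lies between $15^{-n}$ and $C^n$ times $t_1\cdots t_n/\sqrt{\min_i t_i}$. For fixed $n$ and $t_1=\ldots=t_n=t$, it is $\Theta(t^{n-1/2})$.
\end{cor}

Thus, for fixed $n$, the worst expectation lies below the product $(t_1-1)\cdots(t_n-1)$ associated with Kushnirenko by a factor of exact order $\sqrt{\min_i t_i}$. The case $n=1$ is the result of~\cite{JPSZ}. We do not claim that the logarithmic factors in Theorem~\ref{th:main} are optimal when $t_i/u_i$ is large.

\subsection{The dependence on $V_0$ and a question}

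Conjecture~1 of~\cite{Bu} asks for a bound of the form $\kappa(n,V_0)\sqrt{t_1\cdots t_n}$. Since each $P_i$ has at most $V_0$ vertices, Theorem~\ref{th:main} gives such a bound up to logarithms. Our concern is the growth of the factor in front. The examples of Theorem~\ref{th:lower} show that it cannot be of smaller order than $\sqrt{V_0}$. In low dimensions, this is the correct growth.

\begin{thm}\label{th:V0}
If $n\le 3$, then
$$
 \E(A_1,\ldots,A_n)\ \le\ C\,\sqrt{V_0\,t_1\cdots t_n}\ \prod_{i=1}^n\log^2(2t_i).
$$
Conversely, for any $n$, any $t_i\ge2$ and any $V$ with $2^n\le V\le t_1\cdots t_n/\min_i t_i$, there are supports of cardinalities $t_i$ with $V_0\le V$ and $\E(A_1,\ldots,A_n)\ge 15^{-n}\sqrt{V t_1\cdots t_n/3}$.
\end{thm}

By Lemma~\ref{le:vertices} below, the range of $V$ covers all possible orders of magnitude of~$V_0$.

\begin{question}\label{qu}
Does the upper bound in Theorem~\ref{th:V0} hold for $n\ge4$, with the constant and the power of the logarithms depending on $n$?
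\end{question}

Theorem~\ref{th:main} gives a positive answer whenever $V_0$ has the largest order permitted by the vertex numbers of the $P_i$. We have not been able to settle the general case; see Remark~\ref{re:general}. An analogous square root law is known for the total complexity of a given number of cells in a hyperplane arrangement~\cite{AMS}.

\section{Preliminaries}

\subsection{An integral formula}

As in~\cite[\S4]{Bu}, we substitute $x=e^w$ and count the zeros $w\in\R^n$ of the exponential sums $F_i(w)=\sum_{a\in A_i}c_i(a)e^{\ip aw}$.

A seminorm on $\R^n$ is the support function of a centrally symmetric compact convex set. For seminorms $\s_1,\ldots,\s_n$, let $M(\s_1,\ldots,\s_n)$ be $2^{-n}n!$ times the mixed volume of the corresponding sets. By~\cite[\S5.1]{Sch}, $M$ is continuous, and it is additive, positively homogeneous and monotone in each argument. The normalization is such that
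\begin{equation}\label{eq:segments}
 M\big(|\ip{z_1}{\cdot}|,\ldots,|\ip{z_n}{\cdot}|\big)=|\det[z_1,\ldots,z_n]| .
\end{equation}
By a \emph{field} we mean a function $\s(w,\xi)$, defined for almost all $w\in\R^n$, that is measurable in~$w$ and a seminorm in $\xi\in\R^n$. For fields $\s_1,\ldots,\s_n$ we put
$$
 \cI(\s_1,\ldots,\s_n):=\int_{\R^n}M\big(\s_1(w,\cdot),\ldots,\s_n(w,\cdot)\big)\,dw .
$$
This is again additive, positively homogeneous and monotone in each argument.

A finite nonempty set $A\subseteq\R^n$ and a point $w$ define the probability distribution
$$
 p_w(a):=\frac{e^{2\ip aw}}{\sum_{b\in A}e^{2\ip bw}}
$$
on $A$. Let $\s_A(w,\xi)$ be the standard deviation of $a\mapsto\ip a\xi$ with respect to $p_w$. The following is a known form of the Rice formula; compare~\cite{Ma}.

\begin{prop}\label{pro:rice}
We have $\E(A_1,\ldots,A_n)=\pi^{-n}\,\cI(\s_{A_1},\ldots,\s_{A_n})$.
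\end{prop}

\begin{proof}
Let $\psi_i(w)=(\sqrt{p_w(a)})_{a\in A_i}$ be the unit vector in the direction of $(e^{\ip aw})_{a\in A_i}$. The Rice formula~\cite[Thm.~2.1]{ETT} states that
$$
 \E(A_1,\ldots,A_n)=(2\pi)^{-n/2}\int_{\R^n}\E\,|\det[X_1,\ldots,X_n]|\,dw ,
$$
where $X_i=(D_w\psi_i)^T\gamma_i$ with independent standard Gaussian vectors $\gamma_i$. Differentiation gives $\|D_w\psi_i(\xi)\|=\s_{A_i}(w,\xi)$, hence $\E|\ip{X_i}\xi|=\sqrt{2/\pi}\,\s_{A_i}(w,\xi)$. Finally,
$$
 \E|\det[X_1,\ldots,X_n]|=M\big(\E|\ip{X_1}\cdot|,\ldots,\E|\ip{X_n}\cdot|\big)
$$
holds for independent integrable random vectors. This follows from~\eqref{eq:segments} by additivity if they take finitely many values, and by continuity in general.
\end{proof}

\subsection{Vertices of Minkowski sums}

For a finite nonempty $B\subseteq\R^n$, put $h_B(w):=\max_{b\in B}\ip bw$. If the maximum is attained at a single point, we denote this point by $B[w]$. We write $V_0(B)$ for the number of vertices of $\conv B$. The vertices of $\conv(B_1+\ldots+B_n)$ correspond bijectively to the tuples of the form $(B_1[w],\ldots,B_n[w])$. In particular, adding a summand does not decrease the number of vertices.

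Weibel~\cite{We} proved that a sum of $n$ polytopes in $\R^n$ with $m$ vertices each has $O(m^{n-1})$ vertices. We include a short proof of the version that we need.

\begin{lemma}\label{le:vertices}
If $B_i\subseteq\R^n$ are nonempty and $\#B_i\le m_i$, then
$$
 V_0(B_1+\ldots+B_n)\ \le\ 2n\,\frac{m_1\cdots m_n}{\min_i m_i}.
$$
\end{lemma}

\begin{proof}
Each tuple $(B_1[w],\ldots,B_n[w])$ occurs on an open cone, and hence at a point of one of the two hyperplanes $w_n=\pm1$. Let $H$ be one of them and fix $o\in H$. For $b\in B_i$ put
$$
 K_i(b):=\{w\in H\mid \ip{b-b'}w\ge\e\ \text{ for all } b'\in B_i\setminus\{b\}\}.
$$
We choose $\e>0$ so small that $\bigcap_iK_i(b_i)\ne\varnothing$ for every tuple $(b_1,\ldots,b_n)$ occurring on $H$.

Let $z$ be the point of this closed convex set nearest to $o$. The sets $K_i(b_i)$ and the open ball in $H$ of radius $\|z-o\|$ around $o$ are $n+1$ convex sets in $H\simeq\R^{n-1}$ without a common point. By Helly's theorem, some $n$ of them have no common point, and the ball is among these. So for some $j$, the point $z$ is also the point of $\bigcap_{i\ne j}K_i(b_i)$ nearest to $o$. Thus $j$ and $(b_i)_{i\ne j}$ determine $z$, and with it $b_j=B_j[z]$. Therefore at most $\sum_j\prod_{i\ne j}m_i$ tuples occur on $H$.
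\end{proof}

\subsection{An inequality for the standard deviation}

The next lemma bounds a standard deviation by a weighted sum of differences.

\begin{lemma}\label{le:var}
Let $p_1\ge\ldots\ge p_t>0$ have sum $1$. The standard deviation $\s$ of $x\in\R^t$ with respect to $p$ satisfies
$$
 \s\ \le\ 3\sum_{j<l\le 2j}\frac{\sqrt{p_l}}{l}\,|x_j-x_l|\ +\ 8\sum_{j<l}\sqrt{\frac{p_jp_l}{jl}}\;|x_j-x_l| .
$$
\end{lemma}

\begin{proof}
Write $\|z\|_p:=(\sum_lp_lz_l^2)^{1/2}$ and $\mu:=\sum_lp_lx_l$. For $l\ge2$, the set $J_l:=\{j\mid j<l\le2j\}$ has $\lfloor l/2\rfloor\ge l/3$ elements. Let $y_l$ be the arithmetic mean of the $x_j$ with $j\in J_l$, and put $y_1:=x_1$. Then $\s\le\|x-y\|_p+\|y-\mu\|_p$.

The term $\|x-y\|_p\le\sum_l\sqrt{p_l}\,|x_l-y_l|$ is bounded by the first sum in the assertion. For the other term we use that, for $l\ge2$,
$$
 \sqrt{p_l}\,|y_l-\mu|\ \le\ \frac3l\sum_{j\in J_l}\sqrt{p_j}\,|x_j-\mu| .
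$$
The triangle inequality for the Euclidean norm, together with $\sum_{j<l\le2j}l^{-2}\le1/j$, gives
$$
 \|y-\mu\|_p\ \le\ \sqrt{p_1}\,|x_1-\mu|+3\sum_j\sqrt{p_j/j}\;|x_j-\mu|\ \le\ 4\sum_j\sqrt{p_j/j}\;|x_j-\mu| .
$$
Finally, $|x_j-\mu|\le\sum_lp_l|x_j-x_l|$, and $p_l\le\sqrt{p_l/l}$ because $p_l\le1/l$.
\end{proof}

\section{Walls}

\subsection{Intersections of walls}

\begin{defi}
A \emph{wall} is a triple $W=(B,B',\rho)$ of finite nonempty sets $B,B'\subseteq\R^n$ and an integrable function $\rho\colon\R\to[0,\infty)$. Its \emph{mass} is $m(W):=\int_\R\rho$, and its field is
$$
 W(w,\xi):=\rho\big(h_B(w)-h_{B'}(w)\big)\,\big|\ip{B[w]-B'[w]}\xi\big| .
$$
A finite family $\cW$ of walls \emph{dominates} a field $\s$ if $\s(w,\cdot)\le\sum_{W\in\cW}W(w,\cdot)$ for almost all $w$.
\end{defi}

One may think of $W$ as the hypersurface $h_B-h_{B'}=\tau$, averaged over $\tau$ with the weight $\rho$. Given walls $W_i=(B_i,B_i',\rho_i)$ and $\tau\in\R^n$, consider the system
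\begin{equation}\label{eq:system}
 h_{B_i}(w)-h_{B_i'}(w)=\tau_i,\qquad i=1,\ldots,n .
\end{equation}
We call a solution $w$ \emph{regular} if all $B_i[w]$ and $B_i'[w]$ are defined and the $n$ vectors $B_i[w]-B_i'[w]$ are linearly independent. A regular solution is determined by these $2n$ points, so there are only finitely many. Let $N(W_1,\ldots,W_n)$ be the maximum over $\tau$ of their number.

\begin{lemma}\label{le:transfer}
If $\cW_i$ dominates $\s_i$ for $i=1,\ldots,n$, then
$$
 \cI(\s_1,\ldots,\s_n)\ \le\ \sum_{W_1\in\cW_1}\cdots\sum_{W_n\in\cW_n}N(W_1,\ldots,W_n)\,m(W_1)\cdots m(W_n).
$$
\end{lemma}

\begin{proof}
By monotonicity and additivity, it suffices to treat $\s_i=W_i$. Let $g\colon\R^n\to\R^n$ be the piecewise linear map with components $g_i=h_{B_i}-h_{B_i'}$. By~\eqref{eq:segments},
$$
 \cI(W_1,\ldots,W_n)=\int_{\R^n}\prod_i\rho_i(g_i(w))\,|\det D_wg|\,dw .
$$
We substitute $\tau=g(w)$ on each of the open cones on which all $B_i[w]$, $B_i'[w]$ are constant and $\det D_wg\ne0$. The result is the integral over $\tau$ of $\prod_i\rho_i(\tau_i)$ times the number of regular solutions of~\eqref{eq:system}.
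\end{proof}

The next proposition is the source of the square root. For $S\subseteq\{1,\ldots,n\}$ with complement $S^c$, put
$$
 Q_S:=\sum_{i\in S}B_i+\sum_{i\notin S}B_i' .
$$

\begin{prop}\label{pro:count}
We have $N(W_1,\ldots,W_n)\le\sum_S\min\{V_0(Q_S),V_0(Q_{S^c})\}$. In particular, if $\#B_i\le s_i$ and $\#B_i'\le s_i'$, then
\begin{equation}\label{eq:count}
 N(W_1,\ldots,W_n)\ \le\ 2^{n+1}n\;\frac{\prod_i\sqrt{s_is_i'}}{\min_i\min\{s_i,s_i'\}} .
\end{equation}
\end{prop}

\begin{proof}
Fix $\tau$. Choose $\lambda\in\R^n$ such that, at each regular solution $w$, all coefficients in the expansion
$$
 \lambda=\sum_i\alpha_i(b_i-b_i'),\qquad b_i:=B_i[w],\quad b_i':=B_i'[w],
$$
are nonzero. We call $S=\{i\mid\alpha_i>0\}$ the type of $w$.

We claim that a regular solution $w$ of type $S$ is determined by the vertex $Q_S[w]$. Let $\tilde w$ be a regular solution with the same type and the same vertex. For $i\in S$ we have $B_i[\tilde w]=b_i$, so
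$$
 \ip{b_i-b_i'}{\tilde w}\ \ge\ h_{B_i}(\tilde w)-h_{B_i'}(\tilde w)=\tau_i=\ip{b_i-b_i'}{w}.
$$
For $i\notin S$ we have $B_i'[\tilde w]=b_i'$, and the reverse inequality holds. Hence all terms of
$$
 \ip\lambda{\tilde w-w}=\sum_i\alpha_i\ip{b_i-b_i'}{\tilde w-w}
$$
are nonnegative. Exchanging the roles of $w$ and $\tilde w$ shows that the sum is at most $0$. So all terms vanish, and $\tilde w=w$ because the $b_i-b_i'$ form a basis.

Thus there are at most $V_0(Q_S)$ solutions of type $S$. With respect to $-\lambda$, the same solutions have type $S^c$, so their number is also at most $V_0(Q_{S^c})$. This proves the first assertion. For~\eqref{eq:count}, bound each of the $2^n$ minima by the geometric mean and apply Lemma~\ref{le:vertices}.
\end{proof}

\subsection{Walls from random samples}\label{se:sample}

Let $A\subseteq\R^n$ have cardinality $t$ and let $U$ be the set of vertices of $\conv A$. For almost all $w$ we can enumerate $A=\{a_1,\ldots,a_t\}$ such that $\ip{a_1}w>\ldots>\ip{a_t}w$. Then $a_1=U[w]$. From now on we use the abbreviations
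$$
 p_l:=p_w(a_l),\qquad x_l:=\ip{a_l}\xi,\qquad \delta_{jl}:=\ip{a_j-a_l}w ,
$$
so that expressions in these quantities are functions of $(w,\xi)$. Note that
\begin{equation}\label{eq:basic}
 lp_l\le1,\qquad p_l=p_j\,e^{-2\delta_{jl}} .
\end{equation}

\begin{lemma}\label{le:sample}
Let $1\le s,s'\le t$ be integers and let $\rho\ge0$ be integrable.
\begin{enumerate}
\item The field $\frac st\sum_{l\le t/s}\rho(\delta_{1l})\,|x_1-x_l|$ is dominated by a family of walls $(U,B,\cdot)$ with $\#B\le s$, of total mass $e\int\rho$.
\item The field $\frac{ss'}{t^2}\sum_{j\le t/s}\sum_{l\le t/s'}\rho(\delta_{jl})\,|x_j-x_l|$ is dominated by a family of walls $(B,B',\cdot)$ with $\#B\le s$ and $\#B'\le s'$, of total mass $e^2\int\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the set obtained from $s$ independent uniform draws from $A$. We have $B[w]=a_l$ if one draw gives $a_l$ and all others give points of larger index. For $l\le t/s$, this has probability
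$$
 \frac st\Big(1-\frac lt\Big)^{s-1}\ \ge\ \frac st\Big(1-\frac1s\Big)^{s-1}\ \ge\ \frac s{et}.
$$
So the first field is at most the expected field of the random wall $(U,B,e\rho)$. With an independent sample $B'$ of $s'$ draws, the second field is at most the expected field of $(B,B',e^2\rho)$. These expectations are finite sums of fields of walls, with the stated total masses.
\end{proof}

We can now dominate $\s_A$. Roughly, we compare $a_l$ with the vertex $a_1$ if $l\le t/u$, and with another sampled point otherwise. This makes the logarithms depend on $t/u$ only.

\begin{prop}\label{pro:dominate}
Suppose that $\#U\le u\le t$, and put $L:=1+\log(t/u)$. Then $\s_A$ is dominated by a family $\cW$ of walls $W=(B,B',\rho)$, equipped with numbers $s_W\ge\#B$ and $s_W'\ge\#B'$, such that
\begin{equation}\label{eq:costs}
 \sum_{W\in\cW}m(W)\sqrt{s_Ws_W'}\le CL^2\sqrt{ut},\qquad
 \sum_{W\in\cW}m(W)\frac{\sqrt{s_Ws_W'}}{\min\{s_W,s_W'\}}\le CL^2\sqrt t .
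\end{equation}
\end{prop}

\begin{proof}
Put $K:=t/u$. For $r>0$ let $\rho_r(\delta):=\exp(-|\delta-\frac12\log r|)$, and let $\kappa(\delta):=\min\{1,\sqrt{2K}e^{-|\delta|}\}$. We have $\int\rho_r=2$ and $\int\kappa=2+\log(2K)\le3L$. Moreover, $\rho_r\le\sqrt2\,\rho_{r'}$ if $\frac12\le r/r'\le2$.

\emph{Step 1: a pointwise bound.} We claim that $\s_A\le C(\Sigma_1+\Sigma_2+\Sigma_3)$, where
\begin{align*}
 \Sigma_1&:=\sum_{l\le2K}\sqrt l\;\frac{\kappa(\delta_{1l})}{l}\,|x_1-x_l|,\\
 \Sigma_2&:=\sum_{l>K}\sqrt K\;\frac{\rho_l(\delta_{1l})}{l}\,|x_1-x_l|,\\
 \Sigma_3&:=\sum_{K<j<l}\Big(1+\frac j{\sqrt l}\Big)\frac{\rho_{l/j}(\delta_{jl})}{jl}\,|x_j-x_l| .
\end{align*}
By~\eqref{eq:basic}, both $jp_j$ and $lp_l$ are at most $1$. Their product is therefore at most each of their two quotients, which are $((j/l)e^{2\delta_{jl}})^{\pm1}$. This gives
\begin{equation}\label{eq:w1}
 \sqrt{\frac{p_jp_l}{jl}}\ \le\ \frac{\rho_{l/j}(\delta_{jl})}{jl}.
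\end{equation}
Also by~\eqref{eq:basic},
\begin{align}
 \sqrt{p_l}&\ \le\ \min\{l^{-1/2},e^{-\delta_{1l}}\}\ \le\ l^{-1/2}\kappa(\delta_{1l})&&\text{for } l\le2K,\label{eq:w2}\\
 \frac{\sqrt{p_l}}l&\ \le\ \frac{e^{-\delta_{jl}}}{l\sqrt j}\ \le\ \frac{2j}{\sqrt l}\cdot\frac{\rho_{l/j}(\delta_{jl})}{jl}&&\text{for } j<l\le2j.\label{eq:w3}
\end{align}

Define $x_l^*:=x_1$ for $l\le K$ and $x_l^*:=x_l$ for $l>K$. Then $\s_A$ is at most $\sum_{l\le K}\sqrt{p_l}\,|x_1-x_l|$ plus the standard deviation of $x^*$. The former is at most $\Sigma_1$ by~\eqref{eq:w2}. To the latter we apply Lemma~\ref{le:var}, and we distinguish three kinds of pairs $j<l$.
\begin{itemize}
\item The pairs with $l\le K$ contribute nothing.
\item The pairs with $j>K$ contribute at most $C\Sigma_3$, by~\eqref{eq:w1} and~\eqref{eq:w3}.
\item For $j\le K<l$ we have $|x_j^*-x_l^*|=|x_1-x_l|$. In the first sum of Lemma~\ref{le:var}, such pairs have $l\le2K$, and each $l$ occurs at most $l/2$ times. So they contribute at most $C\Sigma_1$, by~\eqref{eq:w2}. In the second sum we use $\sum_{j\le K}\sqrt{p_j/j}\le2\sqrt{Kp_1}$ and then~\eqref{eq:w1} with $j=1$. This gives at most $C\Sigma_2$.
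\end{itemize}
The claim follows.

\emph{Step 2: sampling.} Below, $s$ and $s'$ run over the powers of two $1,2,4,\ldots$ not exceeding $t$. Let $s(l)$ be the power of two with
$$
 \frac{t}{2s(l)}<l\le\frac t{s(l)} .
$$
Then $1/l<2s(l)/t$. We have $s(l)>u/4$ if $l\le2K$, and $s(l)<u$ if $l>K$. For $j<l$ with $s(j)=s$ and $s(l)=s'$, we have
$$
 s'\le s,\qquad \rho_l\le\sqrt2\,\rho_{t/s'},\qquad \rho_{l/j}\le\sqrt2\,\rho_{s/s'},\qquad \frac j{\sqrt l}\le\frac{\sqrt{2ts'}}s .
$$
We group the terms of $\Sigma_1$ and $\Sigma_2$ by the value of $s(l)$, and those of $\Sigma_3$ by the value of $(s(j),s(l))$. Applying Lemma~\ref{le:sample} to each group yields dominating families with the following data.
$$
\begin{array}{c|c|c|c}
 &\text{one family for each}&(s_W,s_W')&\text{total mass at most}\\ \hline
 \Sigma_1& u/4<s\le t&(u,s)&CL\sqrt{t/s}\\
 \Sigma_2& s<u&(u,s)&C\sqrt{t/u}\\
 \Sigma_3& s'\le s<u&(s,s')&C\big(1+\sqrt{ts'}/s\big)
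\end{array}
$$

\emph{Step 3: summation.} The first row consists of at most $CL$ families. So, up to an absolute constant, the first sum in~\eqref{eq:costs} is at most
$$
 L^2\sqrt{ut}+\sum_{s<u}\sqrt{ts}+\sum_{s<u}\sum_{s'\le s}\Big(\sqrt{ss'}+\frac{\sqrt t\,s'}{\sqrt s}\Big)\ \le\ CL^2\sqrt{ut}.
$$
Similarly, the second sum is at most a constant times
$$
 L^2\sqrt{\frac tu}+\sum_{s<u}\sqrt{\frac ts}+\sum_{s<u}\sum_{s'\le s}\Big(\sqrt{\frac s{s'}}+\sqrt{\frac ts}\Big)\ \le\ CL^2\sqrt t .
$$
Here we summed geometric series and used $u\le t$ and $\sum_s(1+\log_2s)/\sqrt s<\infty$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{th:main}}

Let $\cW_i$ be the family that Proposition~\ref{pro:dominate} provides for $A_i$ and $u_i$, and put $L_i:=1+\log(t_i/u_i)$. We combine Proposition~\ref{pro:rice}, Lemma~\ref{le:transfer} and~\eqref{eq:count}. The reciprocal of a minimum is at most the sum of the reciprocals, so
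$$
 \E(A_1,\ldots,A_n)\ \le\ \frac{2^{n+1}n}{\pi^n}\sum_{j=1}^n
 \Big(\sum_{W\in\cW_j}m(W)\frac{\sqrt{s_Ws_W'}}{\min\{s_W,s_W'\}}\Big)
 \prod_{i\ne j}\Big(\sum_{W\in\cW_i}m(W)\sqrt{s_Ws_W'}\Big).
$$
By~\eqref{eq:costs}, the $j$th summand is at most
$$
 C^n\,L_1^2\cdots L_n^2\,\sqrt{t_1\cdots t_n}\,\sqrt{\frac{u_1\cdots u_n}{u_j}},
$$
and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{th:lower}}

We place univariate supports with widely separated scales on the edges of polygons. Such supports were used in~\cite{JPSZ}. The polygons lie in planes with a common line, as in the construction of Minkowski sums with many vertices in~\cite{FW}.

\begin{lemma}\label{le:uni}
For each $q\ge1$ there are a set $S_q\subseteq[0,1]\cap\Q$ of cardinality $q+1$ containing $0$ and $1$, and numbers $y_0>\ldots>y_q>0$, with the following property. If $G(y)=\sum_{x\in S_q}c(x)e^{xy}$ has independent standard Gaussian coefficients, then the expected number of sign changes in $G(y_0),\ldots,G(y_q)$ is at least $\sqrt q/5$.
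\end{lemma}

\begin{proof}
For a large integer $R$, take the exponents $1$ and $1-R^{j-q}$ for $1\le j\le q$, with coefficients $c_0,\ldots,c_q$ in this order. Put $y_j:=R^{q-j-1/2}$. As $R\to\infty$, the value $e^{-y_j}G(y_j)$ tends to $c_0+\ldots+c_j$. The sums $c_0+\ldots+c_{j-1}$ and $c_0+\ldots+c_j$ have opposite signs with probability
$$
 \frac1\pi\arctan\frac1{\sqrt j}\ \ge\ \frac1{4\sqrt j}.
$$
Summing over $j=1,\ldots,q$ gives at least $\sqrt q/4$, so a large $R$ will do.
\end{proof}

We may assume that $u_n=\min_iu_i$. Fix $i<n$ and put $m:=u_i-1$. Write $t_i-1=q_1+\ldots+q_m$ with integers
$$
 q_r\ \ge\ \Big\lfloor\frac{t_i-1}m\Big\rfloor\ \ge\ \frac{t_i-1}{2m}.
$$
Let $\phi\colon[0,m]\to\R$ be the piecewise linear function that agrees with $-x^2$ at the integers. We define
$$
 X:=\bigcup_{r=1}^m\big(r-1+S_{q_r}\big),\qquad A_i:=\{xe_i+\phi(x)e_n\mid x\in X\}.
$$
Then $A_i$ has $t_i$ elements and $P_i$ has $u_i$ vertices.

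The sum $F_i$ depends only on $w_i$ and $\theta:=w_n$. Let $Z_i(\theta)$ be the expected number of its zeros $w_i$ for fixed $\theta$. We have $\phi(x)+(2r-1)x\le r(r-1)$, with equality exactly on $[r-1,r]$. Hence, for fixed $y$ and $w_i=(2r-1)\theta+y$,
$$
 \lim_{\theta\to\infty}e^{-r(r-1)\theta}F_i=e^{(r-1)y}\sum_{x\in S_{q_r}}c(r-1+x)\,e^{xy},
$$
where we index the coefficients by $X$. We evaluate this at the points $y_j$ of Lemma~\ref{le:uni}. For large~$\theta$, the resulting intervals of values of $w_i$ are disjoint for different $r$. Each sign change gives a zero, so
$$
 \liminf_{\theta\to\infty}Z_i(\theta)\ \ge\ \frac15\sum_{r=1}^m\sqrt{q_r}\ \ge\ \frac15\sqrt{\frac{m(t_i-1)}2}\ \ge\ \frac15\sqrt{\frac{u_it_i}8}.
$$
Since $5\sqrt8<15$, there is $\theta_0$ such that $Z_i(\theta)\ge\sqrt{u_it_i}/15$ for all $\theta\ge\theta_0$ and all $i<n$.

Now let $A_n:=\{\e xe_n\mid x\in S_{t_n-1}\}$ with a small rational $\e>0$. Then $P_n$ is a segment, so $V_0\le2u_1\cdots u_{n-1}$. The sum $F_n$ depends on $\theta$ alone. If $\e$ is small enough, then by Lemma~\ref{le:uni} its expected number of zeros in $[\theta_0,\infty)$ is at least $\sqrt{t_n-1}/5\ge\sqrt{t_n}/15$.

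Given such a zero $\theta$, the other equations involve separate variables and have independent coefficients. By Sard's theorem, almost surely all zeros of the system are nondegenerate. Therefore
$$
 \E(A_1,\ldots,A_n)\ \ge\ 15^{-n}\sqrt{t_n}\,\prod_{i<n}\sqrt{u_it_i}.
$$
All exponents are rational. Multiplying them by a common denominator makes them integral and does not change the expectation. \qed

\medskip
Corollary~\ref{cor:exact} is the case $u_i=t_i$ of Theorems~\ref{th:main} and~\ref{th:lower}.

\subsection{Proof of Theorem~\ref{th:V0}}

We begin with the lower bound. Assume that $t_n=\min_it_i$. Start with $u_1=\ldots=u_n=2$, and increase $u_1,\ldots,u_{n-1}$ in steps of one within the range $u_i\le t_i$. Each step multiplies $u_1\cdots u_{n-1}$ by at most $3/2$. So we can reach $V/3\le u_1\cdots u_{n-1}\le V/2$, and Theorem~\ref{th:lower} gives the assertion.

For $n\le2$, the upper bound follows from Theorem~\ref{th:main}, since each $P_i$ has at most $V_0$ vertices. For $n=3$, we split $\s_A$ into pieces that can each be dominated in three ways. We keep the notation of Subsection~\ref{se:sample}, and we may assume that all supports have at least two elements.

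\begin{lemma}\label{le:split}
Let $A\subseteq\R^n$ have cardinality $t\ge2$ and put $\Lambda:=\log(2t)$. There are fields $\s_{A,k}$, indexed by at most $\log_2t$ integers $k\in[2,t]$, such that $\s_A\le C\sum_k\s_{A,k}$. With $s:=\lfloor t/k\rfloor$, the field $\s_{A,k}$ is dominated by each of the following:
\begin{enumerate}
\item[(a)] a family of walls $(B,B',\cdot)$ with $\#B,\#B'\le s$, of total mass at most $C\Lambda\sqrt k$;
\item[(b)] a family of walls $(U,B,\cdot)$ with $\#B\le s$, of total mass at most $C\Lambda\sqrt k$;
\item[(c)] if $n=3$, a family of walls $(\{a\},\{a'\},\cdot)$ with $a\ne a'$, of total mass at most $C\Lambda\sqrt k\,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, let $\kappa(\delta):=\min\{1,\sqrt t\,e^{-|\delta|}\}$, so that $\int\kappa\le C\Lambda$. We define
$$
 \s_{A,k}:=k^{-3/2}\sum_{j<l\le k}\kappa(\delta_{1l})\,|x_j-x_l| .
$$
Let $D_m:=\{l\le t\mid 2^m\le l<2^{m+1}\}$ for $0\le m\le m_0:=\lfloor\log_2t\rfloor$. For $m<m_0$, let $\bar x_m$ be the arithmetic mean of the $2^m$ numbers $x_l$ with $l\in D_m$, and put $q_m:=\sum_{l\ge2^{m+1}}p_l$. For $l\in D_m$ and $m\ge1$ we have
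$$
 x_l-x_1=(x_l-\bar x_{m-1})+\sum_{r=1}^{m-1}(\bar x_r-\bar x_{r-1}).
$$
With the norm $\|\cdot\|_p$ from the proof of Lemma~\ref{le:var}, this gives
$$
 \s_A\ \le\ \|x-x_1\|_p\ \le\ \sum_{m=1}^{m_0}\sum_{l\in D_m}\sqrt{p_l}\,|x_l-\bar x_{m-1}|+\sum_{m=1}^{m_0-1}\sqrt{q_m}\,|\bar x_m-\bar x_{m-1}| .
$$
For $l\in D_m$, both $2^mp_l$ and $q_m$ are at most $\min\{1,tp_l\}\le\kappa(\delta_{1l})^2$. Expanding the means, we obtain
$$
 \s_A\ \le\ 4\sum_{m=1}^{m_0}2^{-3m/2}\sum_{l\in D_m}\sum_{j\in D_{m-1}}\kappa(\delta_{1l})\,|x_j-x_l| .
$$
The $m$th term is at most $C\s_{A,k}$ for $k=\min\{2^{m+1},t\}$. This proves the first assertion.

Note that $k\le t/s$ and $1/k\le2s/t$. For $j<l$ we have $\kappa(\delta_{1l})\le\kappa(\delta_{jl})$, so (a) follows from Lemma~\ref{le:sample}(2). We also have $\kappa(\delta_{1l})\le\kappa(\delta_{1j})$. The triangle inequality then gives
$$
 \s_{A,k}\ \le\ k^{-1/2}\sum_{l\le k}\kappa(\delta_{1l})\,|x_1-x_l| ,
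$$
and (b) follows from Lemma~\ref{le:sample}(1).

For (c), let $\Pi$ be the set of pairs that arise as $(a_j,a_l)$ with $j<l\le k$ for some $w$. The walls $(\{a\},\{a'\},k^{-3/2}\kappa)$ with $(a,a')\in\Pi$ dominate $\s_{A,k}$. Since $t\le2ks$, it suffices to show $\#\Pi\le Ctk$. We use the argument of Clarkson and Shor~\cite{CS}.

Call $(a,a')$ a \emph{top pair} of a finite set $T\subseteq\R^3$ if, for some $w$, we have $\ip aw>\ip{a'}w>\ip bw$ for all other $b\in T$. We claim that there are at most $10\,\#T$ top pairs. Suppose first that $a'$ is a vertex of $\conv T$. Move $w$ along a segment to a direction exposing $a'$. All points other than $a$ stay strictly below $a'$, so at some moment the exposed face is $[a,a']$. Thus $[a,a']$ is one of at most $3\,\#T$ edges. If $a'$ is not a vertex, write it as a convex combination of at most four other points of $T$. Then $a$ must be one of them. This proves the claim.

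Now let $T$ contain each point of $A$ independently with probability $1/k$. A pair in $\Pi$ becomes a top pair of $T$ with probability at least $k^{-2}(1-1/k)^{k-2}\ge1/(ek^2)$. Hence $\#\Pi/(ek^2)\le10t/k$.
\end{proof}

Let now $n=3$, and let $U_i$ be the set of vertices of $P_i$. We need two more counts. Both use the fact that a concave function on a line takes a given value with nonzero derivative at most twice.

\begin{lemma}\label{le:three}
Let $W_i=(U_i,B_i,\cdot)$ for $i=1,2$, where $\#B_2\le s_2$.
\begin{enumerate}
\item If $W_3=(U_3,B_3,\cdot)$ with $\#B_3\le s_2$, then $N(W_1,W_2,W_3)\le12V_0s_2$.
\item If $W_3=(\{a\},\{a'\},\cdot)$ with $a\ne a'$, then $N(W_1,W_2,W_3)\le6(V_0+s_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\tau$ and one of the $V_0$ possible values $(v_1,v_2,v_3)$ of $(U_1[w],U_2[w],U_3[w])$. Consider the polyhedron
$$
 \{w\in\R^3\mid\ip{v_i-b}w\ge\tau_i\ \text{ for all } b\in B_i,\ i=2,3\}.
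$$
At a regular solution with this value, exactly two of the inequalities are tight, and their normals are independent. So the solution lies on an edge. The polyhedron has at most $2s_2$ facets and hence at most $6s_2$ edges. On each edge, the first equation reads
\begin{equation}\label{eq:concave}
 \ip{v_1}w-h_{B_1}(w)=\tau_1 .
\end{equation}
Its left-hand side is concave, and by regularity it has nonzero derivative along the edge at the solution. So each edge carries at most two regular solutions.

(2) The third equation defines a plane $H$. For each of the at most $V_0$ possible values $v=(v_1,v_2)$ of $(U_1[w],U_2[w])$, and for each $b\in B_2$, put
\begin{align*}
 X_v&:=\{w\in H\mid U_1[w]=v_1,\ U_2[w]=v_2,\ \ip{v_2}w-h_{B_2}(w)>\tau_2\},\\
 Y_b&:=\{w\in H\mid B_2[w]=b,\ h_{U_2}(w)-\ip bw<\tau_2\}.
\end{align*}
These are pairwise disjoint convex open subsets of $H$. Near a regular solution with data $(v,b)$, the sets $X_v$ and $Y_b$ share a boundary segment on the line
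$$
 \{w\in H\mid\ip{v_2-b}w=\tau_2\}.
$$
The graph whose edges are these adjacent pairs is simple and planar, so at most $3(V_0+s_2)$ pairs $(v,b)$ occur. On the line belonging to such a pair, \eqref{eq:concave} again has at most two regular solutions.
\end{proof}

Fix indices $k_1,k_2,k_3$ from Lemma~\ref{le:split} for $A_1,A_2,A_3$, and put $s_i:=\lfloor t_i/k_i\rfloor$ and $\Lambda_i:=\log(2t_i)$. After renumbering, $s_1\ge s_2\ge s_3$. We apply Lemma~\ref{le:transfer} in three ways:
\begin{itemize}
\item with the families (a), (a), (a) and the count~\eqref{eq:count};
\item with the families (b), (b), (b) and Lemma~\ref{le:three}(1);
\item with the families (b), (b), (c) and Lemma~\ref{le:three}(2).
\end{itemize}
This yields
$$
 \cI(\s_{A_1,k_1},\s_{A_2,k_2},\s_{A_3,k_3})\ \le\ C\Lambda_1\Lambda_2\Lambda_3\sqrt{k_1k_2k_3}\ \min\{s_1s_2,\ V_0s_2,\ s_3(V_0+s_2)\}.
$$
The minimum is at most $2\sqrt{V_0s_1s_2s_3}$. Indeed, if $s_3\ge V_0$, then $V_0s_2\le\sqrt{V_0s_3}\sqrt{s_1s_2}$. If $s_3<V_0$, then $s_2s_3\le\sqrt{s_1s_2}\sqrt{s_3V_0}$, and so
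$$
 \min\{s_1s_2,\ s_3V_0+s_2s_3\}\ \le\ \sqrt{s_1s_2\cdot s_3V_0}+s_2s_3\ \le\ 2\sqrt{V_0s_1s_2s_3}.
$$
Since $k_is_i\le t_i$, each triple $(k_1,k_2,k_3)$ contributes at most $C\Lambda_1\Lambda_2\Lambda_3\sqrt{V_0t_1t_2t_3}$. There are at most $C\Lambda_1\Lambda_2\Lambda_3$ triples, and Proposition~\ref{pro:rice} completes the proof. \qed

\begin{remark}\label{re:general}
For arbitrary $n$, we can use the families (b) for all equations. Then $V_0(Q_S)\le V_0\prod_{i\notin S}s_i$ for every $S$, so Proposition~\ref{pro:count} gives $N\le2^nV_0\sqrt{s_1\cdots s_n}$. Summing as above, we obtain
$$
 \E(A_1,\ldots,A_n)\ \le\ C^n\,V_0\sqrt{t_1\cdots t_n}\ \prod_{i=1}^n\log^2(2t_i).
$$
For $n\ge4$, the optimal exponent of $V_0$ in a bound of this shape therefore lies between $\frac12$ and $1$. Question~\ref{qu} asks whether it equals $\frac12$.
\end{remark}

\end{document}
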